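\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hm}{\mathrm H^{\uparrow}}
\newcommand{\Hsm}{\mathrm H^{\uparrow\uparrow}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{notation}{Notation}

\title[Wishart cumulants and Hurwitz numbers]
{Wishart cumulants and Hurwitz numbers\\ from one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cunden, Dahlqvist and O'Connell proved that the cumulants of a complex Wishart
matrix and of its inverse enumerate strictly and weakly monotone factorisations
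in the symmetric group. We give a short, self-contained proof. One linear change
of variables in the Wishart integral gives a first-order recursion for the
expected tensor powers of either matrix, and iterating the recursion lists the
monotone sequences of transpositions. The proof uses no characters, symmetric
functions or Weingarten calculus. It treats the two expansions together, for
every value of the parameter at which the moments exist.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Delay times and integrality}
The time that a wave spends in a chaotic cavity with $N$ open channels is encoded
in the Wigner--Smith matrix $Q$. In the model of Brouwer, Frahm and
Beenakker~\cite{BFB}, with unitary symmetry, $(NQ)^{-1}$ has the spectrum of a
complex Wishart matrix. Cunden, Mezzadri, Simm and Vivo~\cite{CMSV} conjectured
that the rescaled joint cumulants of the traces of powers of $Q$ tend to integers
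as $N\to\infty$. Cunden, Dahlqvist and O'Connell~\cite{CDO} proved this by
expressing the whole $1/N$-expansion through monotone Hurwitz numbers. The
purpose of this note is to derive their theorem directly from the Wishart
density.

\begin{notation}
We write $[n]=\{1,\dots,n\}$, and $\tr=N^{-1}\Tr$ for the normalised trace of
$N\times N$ matrices. The set partitions of a finite set $I$ form the set
$\mathcal P(I)$. The symbol $\#$ counts cycles, parts or blocks. The joint
cumulant of random variables $\xi_1,\dots,\xi_\ell$ is
\begin{equation}\label{eq:cumulant}
C_\ell(\xi_1,\dots,\xi_\ell)=\sum_{\pi\in\mathcal P([\ell])}
(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\EE\prod_{i\in B}\xi_i .
\end{equation}
\end{notation}

\subsection{The complex Wishart distribution}
Let $M>N-1$ be real and put $c=M/N$. The Wishart matrix is $W=X/N$, where $X$
has density proportional to
\[
(\det X)^{M-N}e^{-\Tr X}
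\]
with respect to Lebesgue measure on the cone of positive definite Hermitian
$N\times N$ matrices. The time-delay problem is the case $c=2$. We shall not need
the value of the normalising constant, only its finiteness. After rescaling, this
says that
\begin{equation}\label{eq:finite}
\int_{X>0}(\det X)^{s}e^{-\frac12\Tr X}\,dX<\infty\qquad\text{for all }s>-1 .
\end{equation}

\subsection{Statement of results}

\begin{notation}
A \emph{word} is a finite, possibly empty, sequence $w=(\tau_1,\dots,\tau_r)$ of
transpositions. Its length is $|w|=r$ and its product is
$\sigma_w=\tau_1\cdots\tau_r$. The \emph{height} of a transposition $(a\,b)$ is
$\max(a,b)$. A word is \emph{monotone} if its heights increase weakly, and
\emph{strictly monotone} if they increase strictly. For a permutation $\alpha$
and a word $w$ on the same set, the pair $(\alpha,w)$ is \emph{transitive} if the
group $\langle\alpha,\tau_1,\dots,\tau_r\rangle$ has a single orbit.

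For $\mu,\nu\vdash n$, the \emph{monotone double Hurwitz number}
$\Hm_g(\mu,\nu)$ (see~\cite{GGPN}) counts the transitive pairs $(\alpha,w)$ on
$[n]$ in which $w$ is monotone of length $\#\mu+\#\nu+2g-2$, and $\alpha$ and
$\alpha\sigma_w$ have cycle types $\mu$ and $\nu$. The number $\Hsm_g(\mu,\nu)$
counts those in which $w$ is strictly monotone.

Finally, let $n!/z_\mu$ be the number of permutations of cycle type
$\mu=(\mu_1,\dots,\mu_\ell)$. For a random $N\times N$ matrix $Y$, set
\[
\mathcal C_Y(\mu)=\frac{n!}{z_\mu}\,N^{2\ell-2}\,
C_\ell(\tr Y^{\mu_1},\dots,\tr Y^{\mu_\ell}).
\]
\end{notation}

\begin{thm}[Cunden, Dahlqvist and O'Connell]\label{thm:main}
Let $n\ge1$ and $\mu\vdash n$. For $c>1+\frac{n-1}{N}$,
\begin{equation}\label{eq:inverse}
\mathcal C_{W^{-1}}(\mu)=\sum_{g\ge0}N^{-2g}\sum_{\nu\vdash n}
(c-1)^{-(n+2g-2+\#\mu+\#\nu)}\,\Hm_g(\mu,\nu),
\end{equation}
and the series converges. For $c>1-\frac1N$,
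\begin{equation}\label{eq:direct}
\mathcal C_{W}(\mu)=\sum_{g\ge0}N^{-2g}\sum_{\nu\vdash n}
c^{\,n-(2g-2+\#\mu+\#\nu)}\,\Hsm_g(\mu,\nu).
\end{equation}
\end{thm}

This is \cite[Theorem 1]{CDO}, where \eqref{eq:inverse} is stated for
$c>1+\frac nN$. The slightly larger range above costs nothing and is optimal
(Remark~\ref{rmk:range}).

The proof in~\cite{CDO} imports two results. One is the formula of Graczyk, Letac
and Massam~\cite{GLM} for the moments of the entries of $W^{\pm1}$, obtained with
characters of $S_n$ and recast through the Weingarten function in~\cite{CMS}. The
other is the factorisation of that function by Jucys--Murphy
elements~\cite{Jucys,Novak}. A second proof, due to Gisonni, Grava and
Ruzza~\cite{GGR}, obtains the Wishart case as a limit of the Jacobi ensemble. It
expands the partition function in Schur polynomials, evaluates the coefficients as
determinants, and returns to permutations through characters and Jucys' theorem on
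the spectrum of the Jucys--Murphy elements. Ruzza~\cite{Ruzza} extends that route
to $\beta$-ensembles, using Jack polynomials and Kadell's integral.

Here these ingredients are replaced by one substitution. Rescaling the variable in
Euler's integral and differentiating gives $\Gamma(s+1)=s\Gamma(s)$. The same
operation on the Wishart integral shows that passing from $k-1$ to $k$ tensor
factors of $X^{\pm1}$ multiplies the expectation by
\[
M+J_k\quad\text{or}\quad(M-N-J_k)^{-1},\qquad\text{where }
J_k=\sum_{i<k}(i\,k).
\]
So the moments arrive already factorised, with the heights in increasing order. Of
the Jucys--Murphy elements $J_k$ we use only this definition; we do not even need
that they commute. The substitution preserves the cone, so there are no boundary
terms and no analytic continuation in $M$.

Several ideas come from earlier work. Lemma~\ref{lem:stein} is an identity of
Stein--Haff type~\cite{Haff}. Recursions for inverse moments of real Wishart
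matrices go back to von Rosen~\cite{vR}, and Stokes' formula is among the tools
of~\cite{GLM}. Collins and Matsumoto~\cite{CM} produced monotone words by
iterating a linear recursion, in their case for Haar unitary matrices. The formula
of Proposition~\ref{prop:tensor} is known, being the combination of the two
results imported in~\cite{CDO}, and the observation that monotone words on
disjoint sets merge uniquely is taken from that paper. Our contribution is the
direct derivation of Proposition~\ref{prop:tensor} for both signs at once. We also
take traces before cumulants, which removes the relative cumulants of matrix
entries used in~\cite{CDO}.

\begin{notation}
From now on $\eps=\pm1$, and we use the following conventions and hypotheses.
\[
\begin{array}{c|c|c|c}
\eps & c_\eps & \text{\emph{admissible} word} & \text{hypothesis}\\ \hline
+1 & c & \text{strictly monotone} & M-N>-1\\
-1 & c-1 & \text{monotone} & M-N>n-1
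\end{array}
\]
The hypotheses are those of Theorem~\ref{thm:main}. We put $u=Nc_\eps$, so that
$u=M$ or $u=M-N$ respectively.
\end{notation}

As in~\cite{CDO}, we first prove a version in which $\alpha$ is fixed.

\begin{thm}\label{thm:fixed}
Let $\alpha\in S_n$ have cycle type $(\mu_1,\dots,\mu_\ell)$. Then
\begin{equation}\label{eq:fixed}
N^{2\ell-2}\,C_\ell(\tr W^{\eps\mu_1},\dots,\tr W^{\eps\mu_\ell})
=\sum_{w}c_\eps^{\,\eps n-|w|}\,N^{-2g(w)},
\end{equation}
where $w$ runs over the admissible words with $(\alpha,w)$ transitive, and
\begin{equation}\label{eq:genus}
2g(w)=|w|+2-\#\alpha-\#(\alpha\sigma_w).
\end{equation}
The sum converges, and each $g(w)$ is a nonnegative integer.
\end{thm}

For $\eps=-1$ and $c=2$ we have $c_\eps=1$, and \eqref{eq:genus} leaves finitely
many words for each $g$. This gives the integrality conjectured in~\cite{CMSV}.

\begin{cor}[\cite{CDO}]
For $c=2$ and $N\ge n$, the quantity
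$N^{2\ell-2}C_\ell(\tr W^{-\mu_1},\dots,\tr W^{-\mu_\ell})$ is the sum of a power
series in $N^{-2}$ whose coefficients are nonnegative integers independent
of~$N$.
\end{cor}

\begin{ex}
Let $n=2$, $\eps=-1$ and $\alpha=(1\,2)$. There is one word of each length
$r\ge0$, and it has $g=\lfloor r/2\rfloor$. Hence
\[
\EE\tr W^{-2}=\sum_{r\ge0}(c-1)^{-2-r}N^{-2\lfloor r/2\rfloor}
=\frac{c}{(c-1)\big((c-1)^2-N^{-2}\big)} .
\]
At $c=2$ this is the known value $2N^2/(N^2-1)$. The pole at $c=1+\frac1N$ is the
endpoint of the range in Theorem~\ref{thm:main}.
\end{ex}

\section{Proofs}

\subsection{A recursion for tensor powers}

\begin{notation}
We work with operators on $(\C^N)^{\otimes n}$. For an $N\times N$ matrix $A$, let
$A^{(i)}$ denote $A$ acting on the $i$th factor. A permutation $\sigma\in S_n$
acts unitarily, by moving the $i$th factor to position $\sigma(i)$. Let $E_{pq}$
be the matrix units. Evaluation on basis vectors gives
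\begin{equation}\label{eq:swap}
P_{ij}:=\sum_{p,q=1}^N E_{pq}^{(i)}E_{qp}^{(j)}=
\begin{cases}(i\,j)&\text{if }i\ne j,\\ N&\text{if }i=j,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:trace}
\Tr(\sigma A^{\otimes n})=\sum_{p\in[N]^n}\prod_{i=1}^nA_{p_{\sigma(i)}p_i}
=\prod_{\gamma\text{ cycle of }\sigma}\Tr A^{|\gamma|}.
\end{equation}
In particular $\Tr\sigma=N^{\#\sigma}$. For $0\le k\le n$, put
\[
F_k=\big(X^{(1)}\cdots X^{(k)}\big)^{\eps},\qquad T_k=\EE F_k ,
\]
so that $T_0=1$ and $T_n=\EE\,(X^\eps)^{\otimes n}$.
\end{notation}

\begin{lem}\label{lem:stein}
For $0\le k\le n$, the operator $F_k$ is integrable, and every $N\times N$ matrix
$A$ satisfies
\[
\EE\big[F_k\Tr(AX)\big]=T_k\,\big(M\Tr A+\eps\widehat A\,\big),\qquad
\text{where }\widehat A=A^{(1)}+\dots+A^{(k)} .
\]
\end{lem}

\begin{proof}
Both sides are complex linear in $A$, so we may take $A$ Hermitian, with
eigenvalues $\theta_1,\dots,\theta_N$. Let $z\in\C$ and $t=z+\bar z$. The map
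\[
X\longmapsto e^{zA}Xe^{\bar zA}
\]
is a linear bijection of the cone. In an orthonormal eigenbasis of $A$ it
multiplies $X_{pq}$ by $e^{z\theta_p+\bar z\theta_q}$, so its Jacobian is
$\prod_pe^{t\theta_p}\prod_{p<q}e^{t(\theta_p+\theta_q)}=e^{tN\Tr A}$. It
multiplies $\det X$ by $e^{t\Tr A}$ and turns $\Tr X$ into $\Tr(e^{tA}X)$.

Make this substitution in the integral defining $T_k$, with $z$ and $\bar z$
exchanged if $\eps=-1$. For both signs $X^\eps$ becomes
$e^{\eps zA}X^\eps e^{\eps\bar zA}$, and therefore
\[
T_k=e^{tM\Tr A}\;e^{\eps z\widehat A}\;
\EE\Big[F_k\,e^{-\Tr((e^{tA}-1)X)}\Big]\;e^{\eps\bar z\widehat A}.
\]
Applying $\partial/\partial\bar z$ at $z=0$ gives the claim:
\[
0=M(\Tr A)\,T_k-\EE\big[F_k\Tr(AX)\big]+\eps\,T_k\widehat A .
\]

To justify integrability and differentiation under the integral, note that the
operator norm satisfies $\|X\|\le\Tr X$ and $\|X^{-1}\|\le(\Tr X)^{N-1}/\det X$.
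For $t$ so small that $\|e^{tA}-1\|\le\frac14$, the integrand (density included)
and its $t$-derivative are thus bounded by a constant times
$(\det X)^se^{-\frac12\Tr X}$. Here $s=M-N$ if $\eps=1$, and $s=M-N-k$ if
$\eps=-1$. In both cases $s>-1$, and \eqref{eq:finite} applies.
\end{proof}

\begin{prop}\label{prop:tensor}
With $w$ running over all admissible words on $[n]$,
\[
\EE\,(X^\eps)^{\otimes n}=(u+\eps J_1)^\eps\cdots(u+\eps J_n)^\eps
=\sum_wu^{\eps n-|w|}\,\sigma_w ,
\]
and the sum converges absolutely.
\end{prop}

\begin{proof}
Take $A=E_{pq}$ in Lemma~\ref{lem:stein}, so that $\Tr(AX)=X_{qp}$. Multiply on
the right by $E_{qp}^{(j)}$, for any $j\in[n]$, and sum over $p$ and $q$:
\[
\EE\big[F_kX^{(j)}\big]=T_k\Big(M+\eps\sum_{i\le k}P_{ij}\Big).
\]
If $\eps=1$, choose $j=k+1$, so that $X^{(j)}$ adds a factor to $F_k$. If
$\eps=-1$, choose $j=k$, so that it cancels one. By \eqref{eq:swap} we get,
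respectively,
\[
T_{k+1}=T_k\,(M+J_{k+1}),\qquad T_{k-1}=T_k\,(M-N-J_k).
\]
In the second case $\|J_k\|\le k-1<u$, so $u-J_k$ is invertible. Hence
$T_k=T_{k-1}(u+\eps J_k)^\eps$ for both signs and $1\le k\le n$. This proves the
first equality. Next,
\[
u+J_k=u\sum_{m=0}^{1}u^{-m}J_k^m,\qquad
(u-J_k)^{-1}=u^{-1}\sum_{m=0}^{\infty}u^{-m}J_k^m ,
\]
and $J_k^m$ is the sum of the $(k-1)^m$ products of $m$ transpositions of
height~$k$. Multiplying these expansions in the order $k=1,\dots,n$ lists each
admissible word exactly once. The sum is finite for $\eps=1$. For $\eps=-1$ it
converges absolutely, since
$\sum_wu^{-|w|}=\prod_{k=1}^n\big(1-\frac{k-1}{u}\big)^{-1}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\gamma_1,\dots,\gamma_\ell$ be the cycles of $\alpha$, with
$|\gamma_i|=\mu_i$, and put $\xi_i=\Tr X^{\eps\mu_i}$. For nonempty
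$I\subseteq[\ell]$, let $\alpha_I$ be the restriction of $\alpha$ to
$V_I=\bigcup_{i\in I}\gamma_i$. Give an admissible word $w$ on $V_I$ the positive
weight
\[
u^{\eps|V_I|-|w|}\,N^{\#(\alpha_I\sigma_w)},
\]
with cycles counted in $V_I$. Let $m(I)$ be the total weight of these words, and
$\kappa(I)$ the total weight of those for which $(\alpha_I,w)$ is transitive.

\emph{Moments.} Since $|V_I|\le n$, Proposition~\ref{prop:tensor} holds with the
ordered set $V_I$ in place of $[n]$. Multiply it on the left by $\alpha_I$ and
take the trace. By \eqref{eq:trace},
\[
\EE\prod_{i\in I}\xi_i=m(I).
\]
In particular $\kappa(I)\le m(I)<\infty$.

\emph{Cumulants.} The orbits of the group generated by $\alpha_I$ and the letters
of $w$ are the sets $V_B$, $B\in\pi$, for some $\pi\in\mathcal P(I)$. Sorting the
letters by orbit gives admissible words $w_B$ on $V_B$ with $(\alpha_B,w_B)$
transitive, and the weight of $w$ is the product of their weights. Conversely,
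any such family $(w_B)_{B\in\pi}$ merges into exactly one admissible word, because
letters from different orbits have different heights, which forces their relative
order. Thus
\[
m(I)=\sum_{\pi\in\mathcal P(I)}\prod_{B\in\pi}\kappa(B).
\]
These relations characterise cumulants. Indeed, in commuting variables with
$y_i^2=0$ and $y_I=\prod_{i\in I}y_i$, they read
$1+\sum_Im(I)y_I=\exp\sum_I\kappa(I)y_I$, and the coefficient of $y_{[\ell]}$ in
the logarithm of the left side is~\eqref{eq:cumulant}. So
$C_\ell(\xi_1,\dots,\xi_\ell)=\kappa([\ell])$. Since
$\tr W^{\eps\mu_i}=N^{-1-\eps\mu_i}\xi_i$ and $u=Nc_\eps$, the left side of
\eqref{eq:fixed} equals
\[
N^{\ell-2-\eps n}\,\kappa([\ell])
=\sum_wc_\eps^{\,\eps n-|w|}\,N^{\ell-2-|w|+\#(\alpha\sigma_w)},
\]
summed over admissible $w$ with $(\alpha,w)$ transitive. This is the right side
of~\eqref{eq:fixed}.

\emph{Genus.} That $g(w)$ is a nonnegative integer is a classical consequence of
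the Riemann--Hurwitz formula; we recall the usual direct argument. Write
$w=(\tau_1,\dots,\tau_r)$, let $o_j$ be the number of orbits of
$\langle\alpha,\tau_1,\dots,\tau_j\rangle$, and put
\[
d_j=j+2o_j-\#\alpha-\#(\alpha\tau_1\cdots\tau_j).
\]
Then $d_0=0$ and $d_r=2g(w)$. If the two points moved by $\tau_j$ lie in one cycle
of $\alpha\tau_1\cdots\tau_{j-1}$, that cycle splits in two and $o_j=o_{j-1}$, so
$d_j=d_{j-1}$. Otherwise two cycles merge and the number of orbits drops by at
most one, so $d_j-d_{j-1}\in\{0,2\}$. Hence $d_r$ is even and nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum \eqref{eq:fixed} over the $n!/z_\mu$ permutations $\alpha$ of type $\mu$. The
left side becomes $\mathcal C_{W^\eps}(\mu)$. On the right, where all terms are
positive, group the pairs $(\alpha,w)$ by $g=g(w)$ and by the cycle type $\nu$ of
$\alpha\sigma_w$. By \eqref{eq:genus}, the condition $g(w)=g$ then means
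$|w|=\#\mu+\#\nu+2g-2$. The number of such pairs is $\Hm_g(\mu,\nu)$ if $\eps=-1$
and $\Hsm_g(\mu,\nu)$ if $\eps=1$. This gives \eqref{eq:inverse}
and~\eqref{eq:direct}.
\end{proof}

\begin{rmk}\label{rmk:range}
The range in \eqref{eq:inverse} cannot be enlarged. If $\lambda$ is the smallest
eigenvalue of $X$, then $\prod_i\Tr X^{-\mu_i}\ge\lambda^{-n}$. When the other
eigenvalues stay in disjoint compact intervals of $(0,\infty)$, the joint
eigenvalue density is comparable to $\lambda^{M-N}$ as $\lambda\to0$. So the top
moment in \eqref{eq:cumulant} is infinite when $M-N\le n-1$.
\end{rmk}

\end{document}
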